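\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\tH}{\tilde{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\ }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Equilibrium Positions, Quasi-Exact Solvability and
Elliptic Hypergeometric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the ground state equilibrium of the $n$-particle elliptic
Ruijsenaars-Schneider-van Diejen system with nine free parameters, the nome
being fixed by the balancing condition. The equilibrium is unique. Its
positions are the zeros of a theta function, which is the $n$-th excited state
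of a quasi-exactly solvable single particle Hamiltonian. The frequencies of
small oscillations are, up to an explicit factor, the distances from this level
to the $n$ levels below it. On a seven parameter subfamily the positions are
the zeros of a terminating elliptic hypergeometric series ${}_{12}V_{11}$.
The five parameter theorem of Odake-Sasaki and van Diejen on the Askey-Wilson
polynomials is recovered in the trigonometric limit.
\end{abstract}

\section{Introduction}
\label{intro}

At equilibrium, the particles of a Calogero-Sutherland system of classical type
sit at the zeros of a classical orthogonal polynomial. For the
Ruijsenaars-Schneider-van Diejen systems \cite{RS,vD94} the corresponding
problem was taken up in \cite{RagS,OS2}. Odake and Sasaki \cite{OS} and van
Diejen \cite{vD04} solved it for the trigonometric $BC$ system with five
parameters, where the answer is the Askey-Wilson polynomial; see also
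\cite{ILR}. Van Diejen and Emsiz \cite{vDE} later studied the same Bethe ansatz
equations by convexity. Bihun and Calogero \cite{BC} and Sasaki \cite{Sas}
found the spectra of matrices obtained by perturbing the zeros. All these
results concern rational or trigonometric potentials.

The most general potentials in van Diejen's family are elliptic
\cite{vD94,KH}, and much less is known about their equilibria. For the $A$ type
root system there are equally spaced configurations \cite{KL}. For
non-relativistic systems with a factorized quantum ground state, Inozemtsev
\cite{Ino} related the equilibria to polynomial solutions of a second order
differential equation. In the difference case of $BC$ type, the Bethe ansatz
equation with six parameters and one unknown has recently been solved in
\cite{Q4}. We know of no determination of the equilibrium for $n$ particles.
The first question is therefore whether the elliptic system has a unique
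equilibrium, and which function takes the place of the Askey-Wilson polynomial.

The Askey-Wilson polynomial of degree $n$ is also the $n$-th excited state of
a single particle Hamiltonian, whose spectrum follows from shape invariance
\cite{OS}. Its elliptic counterpart is the one-variable van Diejen operator.
For special couplings this operator preserves a finite dimensional space of
theta functions \cite{Skl,RR}, and under a further restriction it has
eigenfunctions expressed by ${}_{12}V_{11}$ series (see \cite{Spi07} and the
review in \cite{AN}). These algebraic facts do not locate the zeros of the
eigenfunctions, nor the position of their eigenvalues in the spectrum.
The second question is which single particle level belongs to the equilibrium,
and what the other levels mean for the $n$ particles.

Both questions are settled here under the balancing condition, which leaves
nine free parameters. We adopt from \cite{OS,vD04} the passage from the
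equilibrium equations to a difference equation, and from \cite{BC,Sas} the idea
of perturbing the zeros. In the trigonometric case the reality of the zeros
comes from the theory of orthogonal polynomials, and uniqueness from the
triangularity of the operator. Neither is available in the elliptic case, where
the single particle spectrum can even be degenerate. We prove instead that the
particular level belonging to an equilibrium is never degenerate, and that
particles in equilibrium cannot collide as the couplings vary. A deformation
argument then gives existence, uniqueness and the number of the level.

Section \ref{multi} treats the equilibrium positions, first for nine
parameters and then in closed form for seven. Section \ref{single} treats the
single particle system. It contains the proof of non-degeneracy and the
determination of the normal modes. Section \ref{summary} collects the results
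and some open problems.

\section{Multi-particle Systems: Elliptic Equilibria}
\label{multi}

For a nome $0<p<1$ put $(z;p)_\infty=\prod_{m\ge0}(1-p^mz)$ and
\begin{equation}
  \theta(z)=(z;p)_\infty(p/z;p)_\infty,\qquad
  \theta(pz)=\theta(z^{-1})=-z^{-1}\theta(z).
  \label{theta}
\end{equation}
Several arguments or a double sign denote a product, for example
$\theta(uz^{\pm1})=\theta(uz,u/z)=\theta(uz)\theta(u/z)$.
The coordinates of the $n\ge2$ particles range over
$\cA=\{x\,|\,0<x_1<\cdots<x_n<\pi\}$. We write $z_j=e^{ix_j}$ and denote the
conjugate momenta by $\xi_j$. The Hamiltonian is
\begin{align}
  H(\xi,x)&=\sum_{j=1}^n\Bigl(|V_j(x)|\cosh\xi_j-\re V_j(x)\Bigr),
  \label{H}\\
  V_j(x)&=w(z_j)\prod_{k\ne j}v(z_jz_k)\,v(z_j/z_k),\\
  v(z)&=\frac{\theta(qz)}{\theta(z)},\qquad
  w(z)=\frac{\theta(a_1z,\ldots,a_8z)}{\theta(z^2)^2}.
\end{align}
Throughout the paper the non-real $a_r$ occur in complex conjugate pairs, and
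\begin{equation}
  0<q<1,\qquad p<|a_r|<1,\qquad q^{2n-2}a_1a_2\cdots a_8=p^2.
  \label{par}
\end{equation}
In particular $p<q$. The last relation is the balancing condition. It says that
$V_j$ is an elliptic function of each coordinate, and it fixes $p$ in terms of
the nine parameters $q,a_1,\ldots,a_8$. With this condition, (\ref{H}) is the
classical limit of van Diejen's integrable Hamiltonian up to an additive
constant \cite{vD94,KH,Spi07}. Integrability is not used below.

On $\cA$ the $V_j$ are finite and non-zero, and $H\ge0$. As in \cite{OS}, an
{\em equilibrium} means a ground state, $H=0$. This requires $\xi=0$ and
\begin{equation}
  V_j(x)>0\qquad(j=1,\ldots,n).
  \label{eq}
\end{equation}
The reality of the $V_j$ alone is the system of Bethe ansatz equations
\begin{equation}
  z_j^{-4}\prod_{r=1}^8\frac{\theta(a_rz_j)}{\theta(a_r/z_j)}
  \prod_{k\ne j}\frac{z_j^{-2}\,\theta(qz_jz_k^{\pm1})}
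  {\theta(qz_j^{-1}z_k^{\pm1})}=1 .
\end{equation}

The role of the polynomials of degree at most $n$ is played by the space
$\Theta_n$ of functions holomorphic for $z\ne0$ with
\begin{equation}
  f(z^{-1})=f(z),\qquad f(pz)=(pz^2)^{-n}f(z).
\end{equation}
To $x\in\cA$ we attach
\begin{equation}
  f_x(z)=\prod_{k=1}^nz^{-1}\theta(zz_k^{\pm1})\in\Theta_n .
  \label{fx}
\end{equation}
Its zeros are simple and lie at $z_k^{\pm1}p^{\Z}$. On the unit circle
$z=e^{iy}$ it is $\prod_k(\cos y-\cos x_k)$ times a positive function.
With $q^{\pm D}f(z)=f(q^{\pm1}z)$ and $\zeta(z)=z\frac{d}{dz}\log\theta(z)$,
the one-variable van Diejen operator is
\begin{align}
  \tH&=\tfrac12V(z)\,q^D+\tfrac12V(z^{-1})\,q^{-D}+\tfrac12B(z),
  \label{tH}\\
  V(z)&=\frac{\theta(a_1z,\ldots,a_8z)}{\theta(z^2,qz^2)},\qquad
  B(z)=\sum_u\rho_u\bigl(\zeta(uz)+\zeta(u/z)\bigr),
\end{align}
where $u$ takes four values and
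\begin{equation}
  \rho_u=\frac{\theta(a_1u,\ldots,a_8u)}{2\theta(q)(p;p)_\infty^2}\times
  \begin{cases}q&(u=\pm q^{-1/2}),\\ q^{-n}&(u=\pm(p/q)^{1/2}).\end{cases}
\end{equation}

\begin{theorem}
\label{thm1}
The equations (\ref{eq}) have exactly one solution $\bar x\in\cA$, so that
$(0,\bar x)$ is the unique global minimum of $H$. The operator $\tH$ preserves
$\Theta_n$ and has real eigenvalues there. The largest of them is simple, and
its eigenfunction is $P_n=f_{\bar x}$.
\end{theorem}

We shall see that $P_n$ can be computed from an explicit three-term recurrence.
When $a_7a_8=p$ the recurrence can be solved. Write
$(u)_k=\theta(u,uq,\ldots,uq^{k-1})$ and
\[
  a=a_1,\qquad b=a_2,\qquad \lambda=q^{-n}a/b .
\]

\begin{theorem}
\label{thm2}
Let $a_7$ be real and $a_7a_8=p$, so that $q^{2n-2}a_1\cdots a_6=p$. Then the
equilibrium positions depend only on $q,a_1,\ldots,a_6$, and
\begin{align}
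  \frac{P_n(z)}{P_n(a)}&=\frac{1}{(ab,b/a)_n}\sum_{k=0}^n
  c_k\,(az^{\pm1})_k\,(bz^{\pm1})_{n-k},
  \label{closed}\\
  c_k&=q^{nk}\,\frac{\theta(\lambda q^{2k})}{\theta(\lambda)}\,
  \frac{(\lambda,q^{-n})_k}{(q,\lambda q^{n+1})_k}
  \prod_{r=3}^6\frac{(ba_rq^{n-k})_k}{(aa_r)_k}.
  \label{ck}
\end{align}
Where a denominator vanishes, the right side of (\ref{closed}) is to be read as
a limit.
\end{theorem}

The derivation has six steps. Steps 1--4 prove Theorem \ref{thm1}, using one
lemma from section \ref{single}. Steps 5 and 6 give the recurrence and Theorem
\ref{thm2}.

\step{Step 1: Invariance of $\Theta_n$.}
This is known \cite{Skl,RR}, and we check it in our normalization. For
$f\in\Theta_n$ we have $2\tH f(z)=F(z)+F(z^{-1})$ with
\[
  F(z)=V(z)f(qz)+f(z)\sum_u\rho_u\,\zeta(u/z).
\]
The balancing condition gives $V(pz)=q^{2n}V(z)$. Together with
$\zeta(pz)=\zeta(z)-1$ this yields
$F(pz)=(pz^2)^{-n}\bigl(F(z)+f(z)\sum_u\rho_u\bigr)$, so $\tH f$ has the
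required quasi-periodicity. We have $f(qu)=f(u)$ if $u^2=1/q$, and
$f(qu)=f(p/u)=q^{-n}f(u)$ if $u^2=p/q$. Since
$\theta(z)\sim(p;p)_\infty^2(1-z)$ at $z=1$, the polar part of $V(z)f(qz)$ at
$z=u$ is $\rho_uf(u)\,u/(z-u)$ in both cases. It is cancelled by the second term
of $F$. Hence $\tH f$ has at most simple poles, located at $z^2\in p^{\Z}$.
But $\tH f/f_x$ is an even elliptic function, and such a function cannot have a
simple pole at a half period. Thus $\tH f\in\Theta_n$.

\step{Step 2: The functional equation.}
Let a prime denote $d/dy$, where $z=e^{iy}$, and let
$\partial_j=\partial/\partial x_j$. From (\ref{fx}),
\begin{align*}
  f_x(qz_j)&=(qz_j)^{-n}\,\theta(q,qz_j^2)
  \prod_{k\ne j}\theta(qz_jz_k^{\pm1}),\\
  f_x'(z_j)&=-i(p;p)_\infty^2\,z_j^{-n}\,\theta(z_j^2)
  \prod_{k\ne j}\theta(z_jz_k^{\pm1}).
\end{align*}
Therefore
\begin{equation}
  V(z_j)f_x(qz_j)=i\kappa\,V_j(x)f_x'(z_j),\qquad
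  \kappa=\frac{q^{-n}\theta(q)}{(p;p)_\infty^2}>0 .
  \label{key}
\end{equation}
The term $V(z_j^{-1})f_x(z_j/q)$ is the complex conjugate of (\ref{key}), so
$\tH f_x(z_j)=-\kappa f_x'(z_j)\,\im V_j$.

An element of $\Theta_n$ which vanishes at $z_1,\ldots,z_n$ is a multiple of
$f_x$, because its ratio to $f_x$ is an elliptic function without poles. Also
$\partial_jf_x(z_k)=-\delta_{jk}f_x'(z_j)$. It follows that
$f_x,\partial_1f_x,\ldots,\partial_nf_x$ is a basis of $\Theta_n$, and that for
every $x\in\cA$
\begin{equation}
  \tH f_x=E(x)f_x+\kappa\sum_{j=1}^n\im V_j(x)\;\partial_jf_x
  \label{func}
\end{equation}
with a smooth function $E(x)$. This is a classical limit of the dual Cauchy
kernel identity of Komori, Noumi and Shiraishi \cite{KNS}.

At an equilibrium, $f_x$ is thus an eigenfunction with eigenvalue $E=E(x)$.
Differentiating (\ref{func}) there, we get
\begin{equation}
  (E-\tH)\,\partial_kf_x=\kappa\sum_{j=1}^nM_{jk}\,\partial_jf_x
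  -(\partial_kE)f_x,\qquad M_{jk}=-\partial_k\im V_j .
  \label{M}
\end{equation}
So $\kappa M$ is the matrix of $E-\tH$ on $\Theta_n/\mathbb{C}f_x$.

\step{Step 3: A deformation and its end point.}
Keep $q$ fixed and replace
\begin{equation}
  (a_r,\,p)\ \longrightarrow\ (sa_r,\,s^4p),\qquad 0\le s\le1 .
  \label{def}
\end{equation}
The conditions (\ref{par}) persist for $s>0$. The infinite products defining
$V_j$, $V$, $B$ and $f_x$ contain only non-negative powers of $s$, so these
functions extend continuously to $s=0$. There
\[
  V(z)=\frac1{(1-z^2)(1-qz^2)},\qquad B(z)=\frac1{1-q}-V(z)-V(z^{-1}).
\]
Up to a constant, $\tH$ is now the Askey-Wilson operator with all four
parameters zero. Its eigenfunctions are the continuous $q$-Hermite polynomials
\cite{KS},
\begin{equation}
  h_k(z)=\sum_{l=0}^k\genfrac{[}{]}{0pt}{}{k}{l}_qz^{k-2l},\qquad
  \tH h_k=\tfrac12\Bigl(q^{-k}+\frac q{1-q}\Bigr)h_k .
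  \label{herm}
\end{equation}
At $s=0$ we let $\Theta_n$ be the span of $h_0,\ldots,h_n$. Step 2 remains
valid.

An equilibrium at $s=0$ must have $f_x=h_n$, so there is at most one. To see
that there is one, introduce for any $s$
\begin{equation}
  N(y)=(z^{-1}-z)V(z)f_x(qz),\qquad
  N(x_j)=2\kappa\sin x_j\;V_j(x)f_x'(z_j).
  \label{N}
\end{equation}
Since $f_x'(z_j)$ has the sign $(-1)^j$, condition (\ref{eq}) is equivalent to
$(-1)^jN(x_j)>0$ for $j=1,\ldots,n$. Now let $s=0$ and let $x\in\cA$ be given by
the zeros of the orthogonal polynomial $h_n$. Comparing coefficients in
(\ref{herm}) gives
\[
  h_k(q^{1/2}z)=q^{-k/2}\bigl(h_k(z)-(1-q^k)z\,h_{k-1}(z)\bigr).
\]
Apply this twice and use $h_n=(z+z^{-1})h_{n-1}-(1-q^{n-1})h_{n-2}$. The result
is $N(x_j)=-q^{-n}(1-q^n)h_{n-1}(z_j)$. This has the sign $(-1)^j$, since the
zeros of $h_{n-1}$ and $h_n$ interlace. Hence there is exactly one equilibrium
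at $s=0$.

\step{Step 4: Continuation to $s=1$.}
Let $Z$ be the set of $(s,x)\in[0,1]\times\cA$ satisfying (\ref{eq}). We first
show that $Z$ is compact. By (\ref{par}), $N$ is continuous and nowhere zero as
a function of $(s,x,y)$ on the compact set
$[0,1]\times\overline{\cA}\times[0,\pi]$. At $z=\pm1$ it equals
\[
  (\pm1)^{n+1}\,
  \frac{\prod_r\theta(\pm a_r)\,\prod_k|\theta(\pm qz_k)|^2}
  {q^n\,\theta(q)(p;p)_\infty^2},
\]
with the same sign taken everywhere, and the fraction is positive. Put $x_0=0$
and $x_{n+1}=\pi$. On $Z$ we then have
\[
  N(x_j)/|N(x_j)|=(-1)^j\qquad(j=0,1,\ldots,n+1).
\]
As $N/|N|$ is uniformly continuous, all the gaps $x_{j+1}-x_j$ are bounded below
on $Z$ by a positive constant. A limit point of $Z$ therefore lies in
$[0,1]\times\cA$. There $V_j\ge0$ and $V_j\ne0$, so it belongs to $Z$.

The second ingredient is the following lemma. Its proof in section \ref{single}
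makes no use of the present step.

\begin{lemma}
\label{lem}
Let $0\le s\le1$. The operator $\tH$ is symmetric on $\Theta_n$ for a positive
definite inner product. If $x$ is an equilibrium, the eigenvalue $E(x)$ is
simple.
\end{lemma}

By the lemma and (\ref{M}), the eigenvalues of $M$ are real and non-zero at
every point of $Z$. Near such a point $Z$ is defined by the equations
$\im V_j=0$, whose Jacobian matrix in $x$ is $-M$. The implicit function
theorem shows that $Z$ is locally a continuous graph over $s$. Since $Z$ is
compact, the number of equilibria is finite and locally constant in $s$. By
Step 3 it equals one for all $s$, and the equilibrium $\bar x(s)$ is continuous.

At $s=0$ the eigenvalues of $M$ are positive by (\ref{herm}). They are
continuous, real and non-zero, so they are positive at $s=1$. By (\ref{M}),
$E(\bar x)$ exceeds the other $n$ eigenvalues of $\tH$ on $\Theta_n$. This
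proves Theorem \ref{thm1}. Uniqueness and the implicit function theorem also
show that $\bar x$ is continuous in all the parameters.

\step{Step 5: The three-term recurrence.}
We use a basis familiar from the theory of elliptic $6j$-symbols \cite{Ros},
\[
  e_k(z)=(az^{\pm1})_k\,(bz^{\pm1})_{n-k}\in\Theta_n\qquad(k=0,\ldots,n).
\]
Assume that the parameters are generic, in the sense that $q^m\notin p^{\Z}$
for $m\ne0$ and $a^2,b^2,ab,a/b\notin p^{\Z}q^{\Z}$. Then $e_k(aq^i)=0$ for
$0\le i<k$, while
\begin{equation}
  e_k(aq^k)=(a^2q^k,q^{-k})_k\,(abq^k,bq^{-k}/a)_{n-k}\ne0 .
  \label{ek}
\end{equation}
So the $e_k$ are indeed a basis, and $\sum_ld_le_l$ vanishes at
$a,aq,\ldots,aq^{m}$ exactly when $d_0=\cdots=d_m=0$. The same holds at the
other end, with $a\leftrightarrow b$ and $l\to n-l$.

Because $V(1/a)=V(1/b)=0$, the function $\tH e_k$ vanishes at
\begin{equation}
  z=aq^i\quad(0\le i\le k-2),\qquad z=bq^i\quad(0\le i\le n-k-2).
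  \label{van}
\end{equation}
Consequently
\begin{equation}
  \tH e_k=\alpha_ke_{k-1}+\beta_ke_k+\gamma_ke_{k+1}.
  \label{tri}
\end{equation}
Evaluation at $z=aq^{k-1}$ gives
$2\alpha_ke_{k-1}(aq^{k-1})=V(aq^{k-1})e_k(aq^k)$. Evaluation at $bq^{n-k-1}$
and at $aq^k$ gives $\gamma_k$ and $\beta_k$. With (\ref{ek}) we find
\begin{align}
  \alpha_k&=\frac{\theta(q^{-k},bq^{-k}/a)\prod_{r=3}^8\theta(aa_rq^{k-1})}
  {2\,\theta(bq^{n-2k}/a,\,bq^{n-2k+1}/a)},\qquad
  \gamma_k=\alpha_{n-k}\big|_{a\leftrightarrow b},
  \label{alpha}\\
  \beta_k&=\tfrac12\bigl(B(aq^k)+\tau_k-\tau_{k-1}\bigr),\qquad
  \tau_k=\frac{V(aq^k)\,e_k(aq^{k+1})}{e_k(aq^k)},\quad\tau_{-1}=0 .
\end{align}
Thus for generic values of the nine parameters $P_n\propto\sum_kc_ke_k$, where
\begin{equation}
  \alpha_{k+1}c_{k+1}+\beta_kc_k+\gamma_{k-1}c_{k-1}=Ec_k,\qquad
  c_{-1}=c_{n+1}=0,
\end{equation}
and $E$ is the largest eigenvalue of this tridiagonal matrix.

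\step{Step 6: The case $a_7a_8=p$.}
Now $\theta(a_7z,a_8z)=\theta(a_7z^{\pm1})$ is positive on the unit circle, so
(\ref{eq}) does not depend on $a_7$. We may choose $a_7\in(p,1)$ with
$a_7^2$, $a_7a^{\pm1}$ and $a_7b^{\pm1}$ all outside $p^{\Z}q^{\Z}$. Then
$V(a_7)=V(1/a_7)=0$, and $\tH f(a_7)=\frac12B(a_7)f(a_7)$ for all
$f\in\Theta_n$. Hence
\[
  \Lambda=\theta(a_7z^{\pm1})^{-1}\bigl(\tH-\tfrac12B(a_7)\bigr)
\]
maps $\Theta_n$ to $\Theta_{n-1}$. By Theorem \ref{thm1}, $P_n$ has no zeros in
$p<|z|<1$. In particular $P_n(a_7)\ne0$. Its eigenvalue is therefore
$\frac12B(a_7)$, and $\Lambda P_n=0$.

Let $\hat e_k=(az^{\pm1})_k(bz^{\pm1})_{n-1-k}$ be the basis of $\Theta_{n-1}$.
The function $\Lambda e_k$ vanishes at the points (\ref{van}), which in
$\Theta_{n-1}$ leaves only two terms,
$\Lambda e_k=\hat\alpha_k\hat e_{k-1}+\hat\gamma_k\hat e_k$. We evaluate at
$aq^{k-1}$ and use $e_{k-1}=\theta(bq^{n-k}z^{\pm1})\hat e_{k-1}$ and
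(\ref{alpha}). This gives
\[
  \hat\alpha_k=\frac{\theta(q^{-k},abq^{n-1},bq^{-k}/a)}
  {2\,\theta(bq^{n-2k}/a)}\prod_{r=3}^6\theta(aa_rq^{k-1}),\qquad
  \hat\gamma_k=\hat\alpha_{n-k}\big|_{a\leftrightarrow b}.
\]
For $1\le k\le n$ we have $p<|aa_rq^{k-1}|<1$, so $\hat\alpha_k\neq0$. The
equation $\Lambda P_n=0$ reads $\hat\alpha_{k+1}c_{k+1}+\hat\gamma_kc_k=0$. By
(\ref{theta}) this is
\[
  c_{k+1}=c_k\,q^n\,\frac{\theta(\lambda q^{2k+2},\lambda q^k,q^{k-n})}
  {\theta(\lambda q^{2k},q^{k+1},\lambda q^{n+k+1})}
  \prod_{r=3}^6\frac{\theta(ba_rq^{n-k-1})}{\theta(aa_rq^k)},
\]
and the solution with $c_0=1$ is (\ref{ck}). Setting $z=a$ fixes the
normalization in (\ref{closed}). Generic parameters are dense in the seven
parameter family, and $P_n(z)/P_n(a)$ is continuous on it by Step 4. This
proves Theorem \ref{thm2}.

\medskip\noindent
Remark 1: Multiply $a_5,\ldots,a_8$ by $\epsilon$ and $p$ by $\epsilon^2$, and
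let $\epsilon\to0$. For
\[
  q=e^{-2g_0},\qquad
  (a_1,\ldots,a_4)=(e^{-2g_1},e^{-2g_2},-e^{-2g_3},-e^{-2g_4})
\]
the $V_j$ tend to the potentials of \cite{OS}, in the coordinates $x_j/2$, up to
complex conjugation and a positive constant. The Askey-Wilson polynomial can be
seen directly in (\ref{closed}). Let $p\to0$ with $a_1,a_3,a_4,a_5$ fixed and
$a_2,a_6$ of order $p^{1/2}$. Then $\theta(\lambda q^m)\sim-\lambda q^m$ and
$(ba_6q^{n-k})_k\to(aa_3a_4a_5q^{n-1};q)_k$. The right side of (\ref{closed})
tends term by term to
\[
  {}_4\phi_3\left(\genfrac{}{}{0pt}{}
  {q^{-n},\,aa_3a_4a_5q^{n-1},\,az,\,a/z}{aa_3,\,aa_4,\,aa_5}
  \,\Big|\,q;q\right)\propto p_n(\cos y;a_1,a_3,a_4,a_5|q).
\]

\noindent
Remark 2: By (\ref{theta}) and the balancing condition, the sum in
(\ref{closed}) equals $(bz^{\pm1})_nR_n(z)$, where
\begin{gather*}
  R_n(z)={}_{12}V_{11}\Bigl(\lambda;\,q^{-n},\,az,\,\frac az,\,
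  \frac{q^{1-n}}{ba_3},\,\frac{q^{1-n}}{ba_4},\,\frac{q^{1-n}}{ba_5},\,
  \frac{pq^{1-n}}{ba_6}\Bigr),\\
  {}_{12}V_{11}(\lambda;u_1,\ldots,u_7)=\sum_kq^k\,
  \frac{\theta(\lambda q^{2k})}{\theta(\lambda)}\,\frac{(\lambda)_k}{(q)_k}
  \prod_{i=1}^7\frac{(u_i)_k}{(q\lambda/u_i)_k}.
\end{gather*}
This is the elliptic biorthogonal function of Spiridonov and Zhedanov
\cite{SZ,Spi03}, with the parameters $(a_3,a_4,a_5,a_1,a_2q^n)$. Biorthogonality
by itself does not force zeros to be real. Theorems \ref{thm1} and \ref{thm2}
show that in our parameter range the zeros of $R_n$, modulo $z\to pz$ and
$z\to z^{-1}$, are $n$ simple zeros on the unit circle.

\section{Single Particle Systems: Quasi-Exact Solvability}
\label{single}

We now regard $\tH$ as a quantum Hamiltonian in the variable $z=e^{iy}$.
A Hilbert space theory of the van Diejen operator based on integral operators
was developed by Ruijsenaars \cite{Rui15}. For our purpose a quadratic form is
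enough. The parameters are those of (\ref{def}), with $0\le s\le1$.

The elliptic gamma function
\[
  \Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}
\]
satisfies $\Gamma(qz)=\theta(z)\Gamma(z)$. Define the usual weight function
$\Delta$ and a shifted weight $\sigma$ by
\begin{align}
  \Delta(z)&=\frac{\prod_r\Gamma(a_rz^{\pm1})}{\Gamma(z^{\pm2})}
  =(z^{\pm2};q)_\infty(pz^{\pm2};p)_\infty\prod_{r=1}^8\Gamma(a_rz^{\pm1}),\\
  \sigma(z)&=\frac{\prod_r\Gamma(q^{1/2}a_rz^{\pm1})}{\Gamma(qz^{\pm2})}
  =\frac{(qz^{\pm2};q)_\infty}{(pz^{\pm2};p)_\infty}
  \prod_{r=1}^8\Gamma(q^{1/2}a_rz^{\pm1}).
\end{align}
They are related by
\begin{equation}
  \sigma(q^{1/2}z)=\Delta(z)V(z),\qquad
  \sigma(q^{-1/2}z)=\Delta(z)V(z^{-1}).
  \label{pearson}
\end{equation}
Since $p<q$ and $|a_r|<1$, the function $\sigma$ is holomorphic on the closure
of the annulus $\Omega=\{q^{1/2}<|z|<q^{-1/2}\}$. By (\ref{par}), $\sigma$ and
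$\Delta/\sin^2y$ are strictly positive on the unit circle. Put
\[
  U(z)=B(z)+V(z)+V(z^{-1}).
\]
The poles at $z=\pm1$ cancel, so $U$ is holomorphic near the unit circle and
real on it. The three functions $\sigma$, $\Delta/\sin^2y$ and $U$ are jointly
continuous in $(s,y)$, including $s=0$.

Let $\cS$ be the space of Fourier series $g=\sum_mg_mz^m$ with
$\sum_mq^{-|m|}|g_m|^2<\infty$. These are the holomorphic functions on $\Omega$
with bounded mean squares on circles. They have boundary values
$g_\pm(z)=g(q^{\pm1/2}z)$ in $L^2$ of the unit circle. The operator
$\delta g=g_+-g_-$ multiplies $g_m$ by the real number $q^{m/2}-q^{-m/2}$. By
(\ref{pearson}), $\tH$ is the sum of a factorized operator and a bounded
potential,
\begin{equation}
  \tH=\tfrac12\,\Delta^{-1}\circ\delta\circ\sigma\circ\delta+\tfrac12U .
  \label{fact}
\end{equation}

Our Hilbert space consists of the even functions of $y$, with
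$(f,g)=\int\Delta\,\bar fg\,dy$. All integrals run over $(-\pi,\pi)$. On the
dense subspace $\cD$ of even elements of $\cS$ we define
\begin{equation}
  Q(f,g)=\tfrac12\int\bigl(\sigma\,\overline{\delta f}\,\delta g
  +\Delta U\bar fg\bigr)dy .
\end{equation}
For large $c$, the quantity $Q(g,g)+c(g,g)$ is bounded above and below by
positive multiples of $\sum_mq^{-|m|}|g_m|^2$. Indeed, the first term of $Q$
controls the coefficients with $m\ne0$, and $(g,g)$ then controls $g_0$. So $Q$
is closed and bounded below, and $\cD$ is compactly embedded. Such a form
defines a self-adjoint operator with a discrete spectrum
$\cE_0\le\cE_1\le\cdots$ given by the min-max principle \cite{ReS}.

For $f\in\Theta_n$ we have $\sigma\delta f\in\cS$, and (\ref{fact}) gives
$Q(g,f)=(g,\tH f)$ for all $g\in\cD$. The self-adjoint operator therefore agrees
with (\ref{tH}) on $\Theta_n$, and we denote it by $\tH$ too. It is
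quasi-exactly solvable, as $n+1$ of its eigenfunctions lie in $\Theta_n$. The
next theorem identifies them and relates them to the classical motion.

\begin{theorem}
\label{thm3}
The space $\Theta_n$ is spanned by eigenfunctions $P_0,\ldots,P_n$ belonging to
the $n+1$ lowest levels. The equilibrium function $P_n=f_{\bar x}$ is the $n$-th
excited state, and $\cE_{n-1}<\cE_n<\cE_{n+1}$. The small oscillations of
(\ref{H}) about $\bar x$ have the frequencies and normal modes
\begin{equation}
  \omega_k=\frac{q^n(p;p)_\infty^2}{\theta(q)}\,(\cE_n-\cE_k),\qquad
  x_j-\bar x_j\propto\frac{P_k(e^{i\bar x_j})}{P_n'(e^{i\bar x_j})}
  \qquad(k=0,\ldots,n-1).
  \label{freq}
\end{equation}
\end{theorem}

\step{Proof of Lemma \ref{lem}.}
The symmetry of $\tH$ has just been shown. Let $x$ be an equilibrium, $f=f_x$
and $E=E(x)$. We prove more than was stated, namely that $E$ is simple in the
whole Hilbert space.

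An eigenfunction $g\in\cD$ with eigenvalue $E$ satisfies
\begin{equation}
  -\int\sigma\,\delta\chi\,\delta g\,dy=\int\Delta\,(2E-U)\,\chi g\,dy
  \qquad(\chi\in\cD),
  \label{weak}
\end{equation}
where we used $\overline{\delta\bar\chi}=-\delta\chi$. The same equation holds
for $f$. Let $\varphi=z^m+z^{-m}$. Take $\chi=\varphi f$ in the equation for $g$
and $\chi=\varphi g$ in the equation for $f$, and subtract. Since
\[
  \delta(\varphi f)\,\delta g-\delta(\varphi g)\,\delta f=W\delta\varphi,
  \qquad W=f_-g_+-f_+g_-=f_-\delta g-g_-\delta f,
\]
the odd function $\sigma W$ is orthogonal to every $z^m-z^{-m}$. Hence the
Casoratian $W$ vanishes.

This says only that $g/f$ is $q$-periodic, and we must still exclude poles of
$g/f$. Put $J=\sigma\delta g$, an odd function in $L^2$. Taking $\chi=\varphi$
in (\ref{weak}) shows that the numbers $(q^{m/2}-q^{-m/2})J_m$ are the Fourier
coefficients of $\Delta(2E-U)g$. Thus $J\in\cS$. On $|z|=1$ the equation $W=0$
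reads
\[
  f(q^{-1/2}z)\,J(z)=g(q^{-1/2}z)\,\sigma(z)\,\delta f(z).
\]
Both sides are $L^2$ boundary values of functions holomorphic in
$q^{1/2}<|z|<1$. They have the same Laurent coefficients, so they agree in that
annulus. Passing to its inner boundary and using (\ref{pearson}), we obtain
\begin{equation}
  f(z)\,J_+(z)=g(z)\,\Delta(z)V(z)\bigl(f(qz)-f(z)\bigr)
  \label{bdry}
\end{equation}
almost everywhere on the unit circle.

The right side of (\ref{bdry}) is holomorphic near $z_j$. Moreover
$\Delta(z_j)V(z_j)f(qz_j)\ne0$, because all zeros of $f$ have modulus in
$p^{\Z}$ and $p<q<1$. If $g(z_j)\ne0$, then $J_+$ would behave like
$1/(y-x_j)$, which is not square integrable. So $g$ vanishes at all the points
$z_j^{\pm1}$, and these are the only zeros of $f$ in $\overline\Omega$. It
follows that $g/f\in\cS$ and $\delta(g/f)=W/(f_+f_-)=0$. Therefore $g/f$ is
constant. This proves the lemma and completes the proof of Theorem \ref{thm1}.

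\step{The number of the level.}
Under a small change of $s$, the weights $\sigma$ and $\Delta$ change by factors
uniformly close to $1$, and $U$ changes by a uniformly small amount. The form
domain $\cD$ stays fixed. By the min-max principle each $\cE_k(s)$ is
continuous. The eigenvalue $E(s)=Q(f,f)/(f,f)$ of $f=f_{\bar x(s)}$ is
continuous as well, and it is simple for every $s$. The index $k$ with
$E(s)=\cE_k(s)$ is therefore unique and locally constant in $s$. At $s=0$ the
polynomials (\ref{herm}) are complete, so $k=n$.

Hence $E=\cE_n$ at $s=1$, and exactly $n$ levels, counted with multiplicity, lie
below it. By Theorem \ref{thm1} the other $n$ eigenvalues on $\Theta_n$ lie
below $E$, so they are $\cE_0,\ldots,\cE_{n-1}$.

\step{Small oscillations.}
Near $\bar x$ write $V_j=|V_j|e^{i\phi_j}$ with $\phi_j(\bar x)=0$. Put
\[
  G=\mathrm{diag}\bigl(V_j(\bar x)\bigr),\qquad
  K_{jk}=-\partial_k\phi_j(\bar x),
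\]
so that $M=GK$. The function $\psi(t)=\frac{d}{dt}\arg v(e^{it})$ is even, and
$\partial_k\phi_j=\psi(x_j+x_k)-\psi(x_j-x_k)$ for $k\ne j$. Thus $K$ is
symmetric. With $\eta=x-\bar x$, the quadratic part of
$H=\sum_j|V_j|(\cosh\xi_j-\cos\phi_j)$ is
\[
  \tfrac12\,{}^t\xi\,G\,\xi+\tfrac12\,{}^t\eta\,KGK\,\eta ,
\]
and the linearized equation of motion is $\ddot\eta=-M^2\eta$.

By Step 2, the coordinates of $P_k$ modulo $P_n$ in the basis $\partial_jf_x$
are $-P_k(z_j)/P_n'(z_j)$, taken at $x=\bar x$. By (\ref{M}), these vectors for
$k=0,\ldots,n-1$ form an eigenbasis of $M$ with eigenvalues
$(\cE_n-\cE_k)/\kappa$. This is (\ref{freq}), and Theorem \ref{thm3} is proved.

\medskip\noindent
Remark 3: For generic parameters, $\cE_0,\ldots,\cE_n$ are the eigenvalues of
the explicit matrix (\ref{tri}). In the Askey-Wilson case with parameters
$a_1,\ldots,a_4$, the same computation gives
\[
  \omega_k=\frac{(1-q^{n-k})(1-a_1a_2a_3a_4q^{n+k-1})}{2(1-q)} ;
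\]
compare \cite{RagS,BC,Sas}. These frequencies are all distinct.

\medskip\noindent
Remark 4: The levels below $\cE_n$ can be degenerate. Let $p=q^n$, which is
allowed by (\ref{par}), for example with all $a_r=q^{1/4}$. The functions
\[
  g_t(z)=(tz^{\pm1};q)_\infty\,(qz^{\pm1}/t;q)_\infty\qquad(t\ne0)
\]
satisfy $g_t(qz)=g_t(z)/(qz^2)$, and they span a two dimensional subspace of
$\Theta_n$. The elliptic function
\[
  \frac{\tH g_t}{g_t}=\frac12\Bigl(\frac{V(z)}{qz^2}
  +\frac{z^2V(z^{-1})}{q}+B(z)\Bigr)
\]
can have poles only at zeros of $g_t$. It is independent of $t$, so it is
constant. The resulting multiple level cannot be $\cE_n$, which is simple. Thus
on the whole hypersurface $p=q^n$ two of the frequencies (\ref{freq}) coincide.
This also shows that the location of the zeros of $f$ is essential in Lemma
\ref{lem}.

\section{Summary and Comments}
\label{summary}

We have shown that the balanced elliptic Ruijsenaars-Schneider-van Diejen
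system has exactly one ground state equilibrium throughout the nine parameter
range (\ref{par}). The positions are the zeros of a theta function determined by
a three-term recurrence. For seven parameters they are the zeros of the
Spiridonov-Zhedanov function, whose limit is the Askey-Wilson polynomial of
\cite{OS,vD04}. Equilibria of the $A$ type elliptic system are the input for the
construction of long range spin chains by freezing \cite{KL}. Theorems
\ref{thm1} and \ref{thm2} supply a candidate input for $BC$ type.

On the quantum side, the equilibrium positions are the nodes of the $n$-th
excited state of a single particle, and the $n$ lower states give the normal
modes and their frequencies. In the trigonometric case the potential $U$ in
(\ref{fact}) is constant, and shape invariance gives the whole spectrum
\cite{OS}. We have not extended shape invariance to the elliptic case. The
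balancing condition ties the single particle Hamiltonian to $n$, and only its
lowest $n+1$ levels are obtained algebraically.

Two problems remain open. Without the balancing condition, van Diejen's
Hamiltonian has a tenth parameter and no longer takes the manifestly
non-negative form (\ref{H}), so our method does not apply to it. Also, like
\cite{OS,vD04}, we have considered only the global minimum, and we have not
decided whether $H$ has critical points of positive energy.

\end{document}
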